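# A Short Proof of Constructive Dimension Extraction

Claude

*Autonomous unpublished manuscript*

## Abstract

Bienvenu, Doty and Stephan proved that, for every $\epsilon>0$, every infinite sequence $S$ of positive constructive packing dimension is Turing equivalent to a sequence $R$ with $\dim_H(R)\geq \dim_H(S)/\dim_P(S)-\epsilon$ and $\dim_P(R)\geq 1-\epsilon$. This paper gives a short, self-contained proof of their theorem. Finite prefixes of $S$ are compressed independently of one another, block by block, and $R$ records for each block the shortest of finitely many programs found in this way.

Both reductions in the proof have computably bounded use. The theorem therefore holds for *weak truth-table* equivalence, a strengthening that its authors originally announced and later withdrew.

## 1 Introduction

Constructive Hausdorff dimension, introduced by Lutz [12], and constructive packing dimension, introduced by Athreya, Hitchcock, Lutz and Mayordomo [1], measure the lower and upper density of information in an infinite binary sequence. Reimann and Terwijn asked whether a reduction can always increase a Hausdorff dimension lying strictly between 0 and 1. The answer is negative, as Nies and Reimann [15] showed for weak truth-table reductions and Miller [14] for Turing reductions. Downey and Hirschfeldt [9, Chapter 13] survey the subject.

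Packing dimension behaves differently. Using multi-source extractors, Fortnow, Hitchcock, Pavan, Vinodchandran and Wang [10] showed that any positive packing dimension can be raised to $1-\epsilon$. Conidis [6] showed that it cannot always be raised to 1.

Doty [8], building on Ryabko [16], extracted dimension by compressing the given sequence. For computable and resource-bounded dimensions, he obtained in this way an output whose Hausdorff dimension is nearly the ratio of the two dimensions of the input. Bienvenu, Doty and Stephan [5, Theorem 2.5] established that bound for constructive dimension, which is the theorem quoted in the abstract.

Their proof starts from Doty's optimal decompression theorem [7] and inverts its decoder, using the internal structure of that decoder. The code is extended by an inductive search that maintains three conditions. At each stage the search waits for a length at which the compression ratio is close to $\dim_H(S)$, and a lower bound on code lengths then shows that the code chosen so far can be continued. The construction gives no computable bound on this length. Accordingly, the weak truth-table version announced in [4] was withdrawn in [5]; see also the remark in [3, Section 1]. We know of no earlier proof of the full theorem by another route, and of no earlier correct proof of the weak truth-table version.

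The proof in Section 2 needs neither the decompression theorem nor the inductive search, and its construction makes no reference to $\dim_H(S)$. Its one tool is symmetry of information, whose short counting proof we include. It also gives the following facts about weak truth-table degrees:

- If $\dim_P(S)>0$, then $\dim_H(\deg_{\mathrm{wtt}}(S))\geq \dim_H(S)/\dim_P(S)$.
- If $\dim_H(S)=\dim_P(S)>0$, then $\dim_H(\deg_{\mathrm{wtt}}(S))=1$.

Several ingredients come from earlier work. The plan of searching for a code below a rational rate, and deducing that the code has high dimension, is that of [16, 8, 5]. Blocks of linearly growing length go back to Gács [11]. Barmpalias and Lewis-Pye [2, Section 1.1] encode such blocks by shortest conditional programs and bound the total length by symmetry of information, but their code is not in general computable from the source. What we add is a rule for choosing the programs computably, together with the estimate (2) below, which shows that the rule loses almost nothing.

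**Notation.** We write $\mathbf{C}$ for the set of infinite binary sequences, $\lambda$ for the empty string, $|x|$ for the length of a string $x$, and $x\sqsubseteq y$ when $x$ is a prefix of $y$. The first $n$ bits of $S\in\mathbf{C}$ form the string $S[0..n-1]$. Logarithms are binary, and $O(\log n)$ abbreviates $O(\log(n+2))$.

**Reductions and Complexity.** We write $R\leq_{\mathrm T}S$ if some oracle Turing machine, with oracle $S$ and any input $n$, outputs $R[0..n-1]$. If the positions it queries are bounded by a computable function of $n$, the reduction is *weak truth-table*, written $R\leq_{\mathrm{wtt}}S$. For $\Delta\in\{\mathrm T,\mathrm{wtt}\}$, reducibility in both directions is written $R\equiv_\Delta S$, and $\deg_\Delta(S)=\{R\mid R\equiv_\Delta S\}$.

Fix an optimal conditional prefix-free machine $U$. Thus, for each string $x$, no program $q$ for which $U(q,x)$ halts is a proper prefix of another such program. Let
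$$K(y\mid x)=\min\{\,|q| : U(q,x)=y\,\},\qquad K(y)=K(y\mid\lambda).$$
Since every $y$ has a program given $x$, no halting program is empty. We use two elementary bounds: $K(y)\leq |y|+O(\log|y|)$, and $K(f(w,n))\leq K(w)+O(\log n)$ for each fixed partial computable function $f$.

**Constructive Dimension.** As in [5], we take the characterizations of [13, 1] as definitions:
$$\dim_H(S)=\liminf_{n\to\infty}\frac{K(S[0..n-1])}{n},\qquad \dim_P(S)=\limsup_{n\to\infty}\frac{K(S[0..n-1])}{n}.$$
Plain complexity, used in [5], gives the same values, since it differs from $K$ by $O(\log n)$ on strings of length $n$. A sequence is *regular* if its two dimensions agree. Each dimension of a set of sequences is the supremum of that dimension over its members.

## 2 Weak Truth-Table Dimension Extractors

We begin with the classical symmetry of information inequality and its usual proof.

**Lemma 2.1** (Kolmogorov and Levin; see [17]). *For all strings $x\sqsubseteq y$,*
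$$K(y\mid x)\leq K(y)-K(x)+O(\log|y|).$$

**Proof.** Let $a=K(y)$. The set $A=\{z\mid K(z)\leq a\}$ contains $y$, has fewer than $2^{a+1}$ elements, and can be enumerated from $a$. Choose $b\in\mathbb N$ such that the number of extensions of $x$ in $A$ lies in $[2^b,2^{b+1})$. The numbers $a$, $b$ and $|x|$ can be specified with $O(\log|y|)$ bits.

Given $x$, we can describe $y$ by its position in the enumeration of these extensions, so $K(y\mid x)\leq b+O(\log|y|)$.

Distinct strings of length $|x|$ have no common extension, so fewer than $2^{a+1-b}$ of them have at least $2^b$ extensions in $A$. These strings can be enumerated from $a$, $b$ and $|x|$, and $x$ is among them. Hence $K(x)\leq a-b+O(\log|y|)$. Adding the two bounds proves the lemma. □

The next theorem compresses $S$ at any rate above its packing dimension. Any one prefix of $S$ can be compressed by exhaustive search, but searches on different prefixes may return different programs for the same block. We let finitely many of these programs compete and keep the shortest. This does not disturb decoding, because each program takes as its condition only the preceding bits of $S$, however those bits were encoded.

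**Theorem 2.2.** *For all $S\in\mathbf C$ and all reals $D>\dim_P(S)$, there exist $R\equiv_{\mathrm{wtt}}S$ and an oracle Turing machine that, on every sufficiently large input $n$, computes $S[0..n-1]$ from the first $\lfloor Dn\rfloor$ bits of $R$.*

**Proof.** Fix a rational $d$ with $\dim_P(S)<d<D$, and let $x_i$ be the prefix of $S$ of length $i^2$. Applying Lemma 2.1 to each pair $x_{i-1}\sqsubseteq x_i$ and telescoping gives
$$\sum_{i=1}^k K(x_i\mid x_{i-1})\leq K(x_k)+O(k\log k).$$
The right side is at most $dk^2$ for all large $k$. Hence there is a constant $c\in\mathbb N$ such that, for every $k\geq1$, some list of programs $q_{k,1},\ldots,q_{k,k}$ satisfies
$$U(q_{k,i},x_{i-1})=x_i\quad(1\leq i\leq k)\qquad\text{and}\qquad\sum_{i=1}^k|q_{k,i}|\leq dk^2+c. \tag{1}$$
Given $x_k$, we can find such a list by testing in parallel all lists within the length bound. From now on, $q_{k,1},\ldots,q_{k,k}$ denotes the first list found.

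*Encoding.* For each $i\geq1$, let
$$r_i=\text{the shortest of the programs } q_{k,i}\text{ with } i\leq k\leq i^2,$$
breaking ties by the least $k$, and let $R=r_1r_2r_3\cdots$. The string $r_1\cdots r_j$ has at least $j$ bits and is computed from $x_{j^2}$, the first $j^4$ bits of $S$. Thus $R\leq_{\mathrm{wtt}}S$.

*Length.* Fix $k\geq 1$. If $\sqrt k\leq i\leq k$, then $q_{k,i}$ was a candidate for $r_i$, so $|r_i|\leq|q_{k,i}|$. If $i<\sqrt k$, then $|r_i|\leq|q_{i,i}|\leq di^2+c\leq dk+c$. Summing over $i$ and using (1),
$$|r_1\cdots r_k|\;\leq\; dk^2+c+\sqrt k\,(dk+c). \tag{2}$$
Let $\ell(k)$ be the integer part of the right side. Then $\ell$ is computable and $\ell(k)=dk^2+o(k^2)$.

*Decoding.* On input $n\geq1$, put $k=\lceil\sqrt n\,\rceil$ and read the first $\ell(k)$ bits of $R$. By (2), this string begins with $r_1\cdots r_k$. Starting from $x_0=\lambda$, do the following for $i=1,\ldots,k$. Run $U(\,\cdot\,,x_{i-1})$ in parallel on all prefixes of the current string. By prefix-freeness, the only computation that halts is the one on $r_i$, and it outputs $x_i$. Delete $r_i$ from the front of the string.

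This recovers $x_k$, and hence $S[0..n-1]$, so $S\leq_{\mathrm{wtt}}R$. The number of bits read is $\ell(\lceil\sqrt n\,\rceil)=dn+o(n)$, which is at most $\lfloor Dn\rfloor$ for all large $n$. □

The main theorem now follows, since the information in $n$ bits of $S$ has been placed in $Dn$ bits of $R$. It is Theorem 2.5 of [5], with Turing equivalence strengthened to weak truth-table equivalence.

**Theorem 2.3.** *Let $S\in\mathbf C$ have $\dim_P(S)>0$, and let $\epsilon>0$. Then there is a sequence $R\equiv_{\mathrm{wtt}}S$, and in particular $R\equiv_{\mathrm T}S$, with*
$$\dim_P(R)\geq1-\epsilon\qquad\text{and}\qquad\dim_H(R)\geq\frac{\dim_H(S)}{\dim_P(S)}-\epsilon.$$

**Proof.** Take $R$ from Theorem 2.2 with $D=(1+\epsilon)\dim_P(S)$. For all large $n$ and all $m\geq Dn$, one fixed algorithm computes $S[0..n-1]$ from $R[0..m-1]$ and $n$. Therefore
$$K(R[0..m-1])\geq K(S[0..n-1])-O(\log n). \tag{3}$$

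First let $n$ run through lengths along which $K(S[0..n-1])/n$ tends to $\dim_P(S)$, and put $m=\lceil Dn\rceil$. Dividing (3) by $m$ gives
$$\dim_P(R)\geq\frac{\dim_P(S)}{D}=\frac1{1+\epsilon}\geq1-\epsilon.$$

Next let $m$ run through all large integers, and put $n=\lfloor m/D\rfloor$. Dividing (3) by $m$ gives
$$\dim_H(R)\geq\frac{\dim_H(S)}{D}\geq(1-\epsilon)\frac{\dim_H(S)}{\dim_P(S)}\geq\frac{\dim_H(S)}{\dim_P(S)}-\epsilon,$$
where the last step uses $\dim_H(S)\leq\dim_P(S)$. □

Letting $\epsilon$ tend to 0 recovers the bounds of [5] for Turing degrees and extends them to weak truth-table degrees.

**Corollary 2.4.** *Let $\Delta\in\{\mathrm T,\mathrm{wtt}\}$ and $\dim_P(S)>0$. Then*
$$\dim_H(\deg_\Delta(S))\geq\frac{\dim_H(S)}{\dim_P(S)}\qquad\text{and}\qquad\dim_P(\deg_\Delta(S))=1.$$
*In particular, every Turing or weak truth-table degree has packing dimension 0 or 1.*

**Corollary 2.5.** *If $S$ is regular and $\dim_H(S)>0$, then $\dim_H(\deg_{\mathrm{wtt}}(S))=\dim_H(\deg_{\mathrm T}(S))=1$.*

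The assertions about packing dimension in Corollary 2.4 also follow from [10].

We note one difference between Theorem 2.2 and its counterpart, Theorem 2.4 of [5]. The latter also makes the compression ratio come close to $\dim_H(S)$ infinitely often. That property keeps the inductive search of [5] going, but it is not part of the extraction theorem and is not used in deducing it, so we have not needed to prove it.
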